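\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sym}{\mathcal{A}}
\newcommand{\ps}{S^1\times\R}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}

\title{A short proof of the smoothness\\ of solenoidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T(x,y)=(\ell x,\lambda y+f(x))$ act on $\ps$, where $\ell\ge2$,
$0<\lambda<1$ and $f$ is $C^r$. Avila, Gou\"ezel and Tsujii proved that, if
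$\lambda^{1+2s}\ell>1$ and $0\le s<r-2$, then for an open, dense and prevalent
set of $f$ the SBR measure has a density in the Sobolev space $W^s$. For
$s>1/2$ they also obtained a spectral gap. We give a short, self-contained
proof of these results, which works for all $0\le s\le r$. The analytic part
rests on one integration by parts on the circle.
\end{abstract}

\section{Introduction}

Let $S^1=\R/\Z$. This paper is about the skew products
\[
T:\ps\to\ps,\qquad T(x,y)=(\ell x,\lambda y+f(x)),
\]
with an integer $\ell\ge2$, a contraction rate $0<\lambda<1$ and
$f\in C^r(S^1,\R)$ for an integer $r\ge2$. Such a map has an \emph{SBR
measure} $\mu$, that is, an invariant probability measure to which the
empirical measures of Lebesgue almost every orbit converge. Its support is the
solenoidal attractor. Tsujii \cite{T} showed that $\mu$ is absolutely
continuous for generic $f$ when $\lambda\ell>1$, and Avila, Gou\"ezel and
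Tsujii \cite{AGT} established the Sobolev regularity of its density. Our
purpose is to give a simpler proof of the three theorems of \cite{AGT}. We
state them in the wider range of exponents that this proof allows.

\begin{theorem}\label{th:density}
Let $0\le s\le r$ and $\lambda^{1+2s}\ell>1$. For all $f$ in an open dense
subset of $C^r(S^1,\R)$, the measure $\mu$ has a density in $W^s(\ps)$.
\end{theorem}

For $s>1$ the density is continuous. Thus the attractor generically has
interior points when $\lambda^3\ell>1$.

Densities are transported by the Perron--Frobenius operator
\[
Ph(\mathbf{x})=\frac1{\lambda\ell}\sum_{T(\mathbf{y})=\mathbf{x}}h(\mathbf{y}),
\]
which preserves integrals and does not increase the $L^1$ norm. The second
theorem describes its spectrum.

\begin{theorem}\label{th:gap}
Let $0\le s\le r$ and $(\lambda^{1+2s}\ell)^{-1/2}<\gamma<1$, and put
$m=\max(1,\lceil s\rceil)$. For all $f$ in an open dense subset of
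$C^r(S^1,\R)$, the operator $P$ is bounded, with essential spectral radius at
most $\gamma$, on a Banach space $\B\subset W^s(\ps)$. One can require $\B$ to
contain the $C^m$ functions supported in any prescribed compact set. The
eigenvalue $1$ is simple, the rest of the spectrum lies in a disc of radius
less than $1$, and correlations of H\"older observables decay exponentially.
\end{theorem}

For given $\ell,r,s,\gamma$, let $\mathcal D^\circ$ be the interior, in
$(0,1)\times C^r(S^1,\R)$, of the set of pairs $(\lambda,f)$ for which $T$ has
the properties asserted in these two theorems. Both are consequences of the
following one.

\begin{theorem}\label{th:prev}
Let $0\le s\le r$ and $(\lambda^{1+2s}\ell)^{-1/2}<\gamma<1$. There are
$\varphi_1,\dots,\varphi_M\in C^\infty(S^1,\R)$ such that, for every
$g\in C^r(S^1,\R)$,
\[
\Bigl(\lambda,\ g+\sum_{i=1}^M t_i\varphi_i\Bigr)\in\mathcal D^\circ
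\qquad\text{for Lebesgue almost every }(t_1,\dots,t_M)\in\R^M.
\]
\end{theorem}

\begin{remark}
The statements in \cite{AGT} assume $r\ge3$ and $s<r-2$, and also $s>1/2$ for
the spectral gap. In that range $m\le r-1$, so our space contains the
$C^{r-1}$ functions required there. As in \cite{AGT}, the number $\gamma$ is
chosen before the generic set.
\end{remark}

The proof in \cite{AGT} couples the $W^s$ norm with a scale of
Gou\"ezel--Liverani norms, defined by integration along nearly vertical
curves. It localizes with partitions of unity, and it quotes
\cite[Proposition 15]{T} for genericity. The extension to higher dimensions by
Bocker and Bortolotti \cite{BB} keeps this scheme. Galli, Passaglia and
Ulliana \cite{GPU} treat non-conformal fibres of any dimension. They estimate a
Sobolev norm in the fibre variable, again together with anisotropic norms of
the classical kind, and recover regularity in $x$ afterwards. For the maps
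considered here, both papers require $s<r-2$.

Three changes shorten the argument. First, we use a weighted $L^2$ norm of the
Fourier transform, with $L^1$ as the only weak norm. Derivatives of high order
have to be followed for just one iterate, where Leibniz' rule suffices. Second,
we do not sort pairs of branches into transversal and tangent ones. We
integrate by parts with the factor $(1+\ic\psi')^{-1}$, where $\psi$ is the
phase. This factor is never singular, so no localization is needed. Third, we
derive genericity from a condition on \emph{exact} tangencies, so that
compactness takes the place of uniform Jacobian estimates. Apart from the
existence of $\mu$ and textbook analysis, the only result we quote is Hennion's
theorem.

Several ideas are borrowed. The route from transversality to a Lasota--Yorke
inequality is that of \cite{AGT}. Fourier decomposition in the fibre, with
derivatives scaled by the frequency, is standard when the fibre is neutral: see
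Dolgopyat \cite{D}, Faure \cite{F}, and Butterley and Eslami \cite{BE}, who
combine it with transversality and oscillatory integrals. For contracting
fibres, our norm $|\cdot|_0$ appears in \cite{GPU}, and Leclerc and Ren
\cite{LR} use oscillatory integrals over pairs of branches to prove Fourier
decay. In the last section, Lemma~\ref{lm:rank} is a qualitative form of
\cite[Proposition 15]{T}. Lemma~\ref{lm:null} is the parameter count of
\cite[Section 6]{AGT}, arranged as in the embedding theorems of \cite{SYC}.
The map $F$ in Lemma~\ref{lm:count} is the analogue of the cotangent dynamics
in \cite{F}.

Section~\ref{sec:def} defines the quantity that measures transversality.
Sections~\ref{sec:pf} and~\ref{sec:ly} each prove one inequality for $P$, and
Section~\ref{sec:proofs} combines them to obtain the theorems. Genericity is
proved in Section~\ref{sec:gene}.

\section{Definitions}\label{sec:def}

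We fix $\ell,r,s,\gamma$ and $m=\max(1,\lceil s\rceil)$, so that
$s\le m\le r$. We may assume $s>0$. Indeed, replacing $s=0$ by a small positive
number preserves the hypotheses and the value of $m$, and strengthens the
conclusions. Put
\[
\gamma_0=(\lambda^{1+2s}\ell)^{-1/2},\qquad \tau(x)=\ell x,\qquad
\Gamma_q=\{j/\ell^q:0\le j<\ell^q\}\subset S^1.
\]
The fibres of $\tau^q$ are the cosets of the group $\Gamma_q$. By induction,
\begin{equation}\label{eq:Tq}
T^q(x,y)=\bigl(\tau^qx,\ \lambda^q(y+S_q(x))\bigr),\qquad
S_q=\sum_{j=0}^{q-1}\lambda^{-j-1}f\circ\tau^j .
\end{equation}
We measure transversality by
\[
E(q)=\max_{x\in S^1}\ \sum_{a\in\Gamma_q}
\frac1{\sqrt{1+\bigl(S_q'(x)-S_q'(x+a)\bigr)^2}} .
\]
This is a weighted count of the branches of $T^q(S^1\times\{0\})$ that are
almost parallel to a given one. For each $q$, it is a continuous function of
$(\lambda,f)\in(0,1)\times C^r(S^1,\R)$, and $E(q)\ge1$.

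The letter $C$ stands for constants that may change from line to line. They
never depend on the function being estimated or on the frequency.

\section{Perron--Frobenius operator and the norm $\norm{\cdot}$}\label{sec:pf}

Write $\br\eta=\max(1,|\eta|)$, and $\norm\cdot_2$ for the norm of $L^2(S^1)$.
For $h\in L^2(\ps)$ with compact support and $(\xi,\eta)\in2\pi\Z\times\R$, let
\[
h_\eta(x)=\int_\R h(x,y)e^{-\ic\eta y}\,dy,\qquad
\F h(\xi,\eta)=\int_{S^1}h_\eta(x)e^{-\ic\xi x}\,dx .
\]
For $0\le j\le m$, define
\[
|h|_j^2=\int_\R\br\eta^{2s-2j}\|\partial_x^jh_\eta\|_2^2\,d\eta
=\sum_\xi\int_\R\br\eta^{2s}\Bigl(\frac{|\xi|}{\br\eta}\Bigr)^{2j}
|\F h|^2\,d\eta,
\]
and set
\[
\norm h=|h|_0+|h|_m .
\]
Comparing the powers of $|\xi|/\br\eta$, we get $|h|_j\le\norm h$ and, for
every $\epsilon>0$,
\begin{equation}\label{eq:interp}
|h|_j\le\epsilon|h|_m+C(\epsilon)|h|_0\qquad(0\le j<m).
\end{equation}
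The norm $\norm h$ is equivalent to the Hilbert norm $\norm{w\,\F h}_{L^2}$,
where
\[
w(\xi,\eta)=\br\eta^{s-m}(\br\eta+|\xi|)^m .
\]
This weight lies between $(\br\eta+|\xi|)^s$ and $(\br\eta+|\xi|)^m$, the
weights that define $W^s$ and $W^m$.

Let $D=S^1\times[-\alpha,\alpha]$, with $\alpha>\norm f_\infty/(1-\lambda)$ so
large that $D$ contains the compact set prescribed in Theorem~\ref{th:gap}.
Then $T(D)\subset D$. Define
\[
\B=\{h\in L^2(\ps):\ h=0\text{ outside }D,\ \norm h<\infty\}.
\]
This is a reflexive Banach space. It contains the $C^m$ functions supported in
$D$ and embeds continuously in $W^s$. Since $s>0$ and $D$ is compact, Rellich's
theorem shows that its unit ball is relatively compact in $L^2(D)$, hence in
$L^1$.

Let $Lu(x)=\ell^{-1}\sum_{\tau z=x}u(z)$ be the transfer operator of $\tau$. It
satisfies $\norm{Lu}_2\le\norm u_2$ and $(Lu)'=\ell^{-1}L(u')$. By
\eqref{eq:Tq},
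\[
P^qh(x,y)=(\lambda\ell)^{-q}\sum_{\tau^qz=x}
h\bigl(z,\lambda^{-q}y-S_q(z)\bigr),
\]
and the Fourier transform in $y$ turns this into
\begin{equation}\label{eq:twist}
(P^qh)_{\eta/\lambda^q}=L^q\bigl(e^{-\ic\eta S_q}h_\eta\bigr).
\end{equation}
Since $\br{\eta/\lambda^q}\le\lambda^{-q}\br\eta$, a change of variable gives
\begin{equation}\label{eq:zero}
|P^qh|_0^2\le\lambda^{-(1+2s)q}\int_\R\br\eta^{2s}
\bigl\|L^q(e^{-\ic\eta S_q}h_\eta)\bigr\|_2^2\,d\eta .
\end{equation}

\begin{lemma}\label{lm:one}
There is a constant $A_0>0$ such that
\[
\norm{Ph}\le\gamma_0\norm h+A_0|h|_0\qquad(h\in\B).
\]
In particular $P$ is bounded on $\B$. The same $A_0$ can be used for all
$(\lambda,f)$ in a neighbourhood of any given pair.
\end{lemma}

\begin{proof}
For $j\le m$ we have $|\partial_x^je^{-\ic\eta S_1}|\le C\br\eta^j$, where $C$
depends only on $m$ and on a bound for the $C^m$ norm of $S_1=f/\lambda$. By
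\eqref{eq:twist} and Leibniz' rule,
\[
\|\partial_x^m(Ph)_{\eta/\lambda}\|_2\le\ell^{-m}
\Bigl(\|\partial_x^mh_\eta\|_2
+C\sum_{j<m}\br\eta^{m-j}\|\partial_x^jh_\eta\|_2\Bigr).
\]
Multiply by $\br{\eta/\lambda}^{s-m}\le\br\eta^{s-m}$, take $L^2$ norms in
$\eta$, and use \eqref{eq:interp}:
\[
|Ph|_m\le\lambda^{-1/2}\ell^{-m}\Bigl(|h|_m+C\sum_{j<m}|h|_j\Bigr)
\le\lambda^{-1/2}\ell^{-m}\bigl(\ell^{1/2}|h|_m+C|h|_0\bigr).
\]
The coefficient of $|h|_m$ is at most $(\lambda\ell)^{-1/2}\le\gamma_0$. It
remains to add the bound $|Ph|_0\le\lambda^{-1/2-s}|h|_0$, which follows from
\eqref{eq:zero}.
\end{proof}

\section{Main inequality}\label{sec:ly}

Transversality controls the term $|h|_0$ left over in Lemma~\ref{lm:one}.

\begin{proposition}\label{pp:main}
For each $q\ge1$ there is a constant $C(q)$ such that
\[
|P^qh|_0\le2\gamma_0^q\sqrt{E(q)}\,\norm h+C(q)\norm h_{L^1}\qquad(h\in\B).
\]
\end{proposition}

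We first treat a single frequency.

\begin{lemma}\label{lm:osc}
For $u\in W^1(S^1)$ and $\eta\in\R$,
\[
\bigl\|L^q(e^{-\ic\eta S_q}u)\bigr\|_2^2\le\frac{E(q)}{\ell^q}
\Bigl(\norm u_2^2+\frac{2}{\br\eta}\norm u_2\norm{u'}_2\Bigr)
+\frac{C(q)}{\br\eta}\norm u_2^2 .
\]
\end{lemma}

\begin{proof}
For $|\eta|\le1$ it is enough to take $C(q)\ge1$, so let $|\eta|>1$. For
$a\in\Gamma_q$, put
\[
\psi_a(x)=S_q(x)-S_q(x+a),\qquad u_a(x)=u(x+a)\overline{u(x)} .
\]
For any function $v$ we have
$(L^qv)(\tau^qx)=\ell^{-q}\sum_{a\in\Gamma_q}v(x+a)$. Lebesgue measure is
invariant under $\tau$ and under translations, so expanding the square gives
\begin{equation}\label{eq:square}
\bigl\|L^q(e^{-\ic\eta S_q}u)\bigr\|_2^2
=\ell^{-q}\sum_{a\in\Gamma_q}\int_{S^1}e^{\ic\eta\psi_a}u_a\,dx .
\end{equation}
Insert the identity
$e^{\ic\eta\psi_a}=(1+\ic\psi_a')^{-1}(1+\eta^{-1}\partial_x)e^{\ic\eta\psi_a}$
and integrate by parts on the circle:
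\begin{equation}\label{eq:parts}
\int e^{\ic\eta\psi_a}u_a\,dx
=\int e^{\ic\eta\psi_a}\,\frac{u_a-\eta^{-1}u_a'}{1+\ic\psi_a'}\,dx
+\frac{\ic}{\eta}\int e^{\ic\eta\psi_a}\,
\frac{\psi_a''\,u_a}{(1+\ic\psi_a')^2}\,dx .
\end{equation}
The second term has modulus at most
$2\|S_q''\|_\infty|\eta|^{-1}\norm u_2^2$, which accounts for the last term in
the statement.

For the first term, let $K_a=|1+\ic\psi_a'|^{-1}$. By definition
$\sum_aK_a(x)\le E(q)$. Since $K_a(x-a)=K_{-a}(x)$, we also have
$\sum_aK_a(x-a)\le E(q)$. The Cauchy--Schwarz inequality therefore yields
\[
\sum_{a\in\Gamma_q}\int K_a(x)\,|v_1(x+a)|\,|v_2(x)|\,dx
\le E(q)\norm{v_1}_2\norm{v_2}_2
\]
for all $v_1,v_2\in L^2(S^1)$. Apply this to the pairs $(u,u)$, $(u',u)$ and
$(u,u')$. It shows that the sum over $a$ of the first terms in
\eqref{eq:parts} has modulus at most
$E(q)(\norm u_2^2+2|\eta|^{-1}\norm u_2\norm{u'}_2)$. The lemma now follows
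from \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:main}]
Use Lemma~\ref{lm:osc} with $u=h_\eta$ in \eqref{eq:zero}, and then the
Cauchy--Schwarz inequality in $\eta$:
\[
|P^qh|_0^2\le\gamma_0^{2q}E(q)\bigl(|h|_0^2+2|h|_0|h|_1\bigr)
+C(q)\sum_\xi\int_\R\br\eta^{2s-1}|\F h|^2\,d\eta .
\]
The first term is at most $3\gamma_0^{2q}E(q)\norm h^2$. In the second term we
use $\br\eta^{2s-1}\le w^2/(\br\eta+|\xi|)$ outside a large bounded set of
frequencies, and $|\F h|\le\norm h_{L^1}$ inside it. This bounds that term by
$\epsilon\norm h^2+C(q,\epsilon)\norm h_{L^1}^2$ for any $\epsilon>0$. Take
$\epsilon=\gamma_0^{2q}E(q)$ and extract square roots.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Our transversality condition is that, for some $q\ge1$,
\begin{equation}\label{eq:cond}
2A_0\,(\gamma_0/\gamma)^q\sqrt{E(q)}<\gamma-\gamma_0 .
\end{equation}

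\begin{proposition}\label{pp:LY}
If \eqref{eq:cond} holds, there is a constant $C$ such that
\[
\norm{P^nh}\le C\gamma^n\norm h+C\norm h_{L^1}\qquad(h\in\B,\ n\ge0).
\]
\end{proposition}

\begin{proof}
Since $P$ is bounded on $\B$, the norm
\[
\norm h_*=\norm h+A_0\sum_{j=0}^{q-1}\gamma^{-j-1}|P^jh|_0
\]
is equivalent to $\norm h$. By Lemma~\ref{lm:one},
\begin{align*}
\norm{Ph}_*&\le\gamma_0\norm h+A_0\sum_{j=0}^{q}\gamma^{-j}|P^jh|_0\\
&=\gamma\norm h_*-(\gamma-\gamma_0)\norm h+A_0\gamma^{-q}|P^qh|_0 .
\end{align*}
Proposition~\ref{pp:main} and \eqref{eq:cond} now give
$\norm{Ph}_*\le\gamma\norm h_*+C\norm h_{L^1}$. Iterate this, using
$\norm{Ph}_{L^1}\le\norm h_{L^1}$ and $\gamma<1$.
\end{proof}

\begin{corollary}\label{cor:density}
If \eqref{eq:cond} holds, then $\mu$ has a density $\rho\in\B\subset W^s(\ps)$.
\end{corollary}

\begin{proof}
Let $h$ be a smooth probability density supported in $D$. The averages
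$\frac1n\sum_{j<n}P^jh$ are bounded in the reflexive space $\B$, so a
subsequence converges weakly to some $\rho\in\B$. As measures, these averages
converge to $\mu$, by the definition of $\mu$ and dominated convergence. Hence
$\rho$ is the density of $\mu$.
\end{proof}

We shall use Hennion's theorem \cite{He} in the following form. \emph{Let
$(\B,\norm\cdot)$ be a Banach space whose unit ball is totally bounded for a
second norm $\norm\cdot'$, and let $Q$ be an operator bounded for both norms.
If $\norm{Q^nh}\le C\gamma^n\norm h+C\norm h'$ for all $n$ and $h$, then the
essential spectral radius of $Q$ is at most $\gamma$. In particular, every
spectral value of modulus greater than $\gamma$ is an eigenvalue.}

\begin{corollary}\label{cor:gap}
If \eqref{eq:cond} holds, then $P$ and $\B$ have all the properties stated in
Theorem~\ref{th:gap}.
\end{corollary}

\begin{proof}
Hennion's theorem and Proposition~\ref{pp:LY} give the bound on the essential
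spectral radius. We have $P\rho=\rho$, and the splitting
$\B=\mathbb C\rho\oplus\B_0$ with $\B_0=\{h\in\B:\int h=0\}$ is invariant.

Let $h\in\B_0$, let $\psi$ be a Lipschitz function, and put
$\psi_k(x)=\psi(T^k(x,0))$. Because the fibres are contracted,
$|\psi(T^{n+k}(x,y))-\psi_k(\tau^nx)|\le C\lambda^k$ on $D$. Thus
\[
\Bigl|\int\psi\,P^{n+k}h\Bigr|\le
\Bigl|\int_{S^1}\psi_k(\tau^nx)\,h_0(x)\,dx\Bigr|+C\lambda^k\norm h_{L^1},
\]
where $h_0=\int h\,dy$ has mean zero. Let $n\to\infty$, using that $\tau$ is
mixing, and then let $k\to\infty$. We find that $P^nh\to0$ in the sense of
distributions. So $P|_{\B_0}$ has no eigenvalue of modulus at least $1$. By
Hennion's theorem on $\B_0$, its spectral radius is less than $1$. This is the
spectral gap.

Finally, $w(\xi+\xi',\eta+\eta')\le(1+|\xi'|+|\eta'|)^{2m}w(\xi,\eta)$. By
Young's convolution inequality, $\norm{\chi\rho}\le C\norm\chi_{C^{2m+3}}$ for
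smooth $\chi$ supported in a fixed compact neighbourhood of $D$. For bounded
$\psi$, the correlation
\[
\int\chi\cdot\psi\circ T^n\,d\mu-\mu(\chi)\mu(\psi)
=\int\psi\,P^n\bigl(\chi\rho-\mu(\chi)\rho\bigr)
\]
is therefore $O(\kappa^n\norm\chi_{C^{2m+3}}\norm\psi_\infty)$ for some
$\kappa<1$. For H\"older $\chi$, mollify at scale $e^{-\epsilon n}$ with
$\epsilon>0$ small.
\end{proof}

The next proposition, proved in Section~\ref{sec:gene}, shows that
\eqref{eq:cond} is almost always satisfied.

\begin{proposition}\label{pp:gene}
Given $\lambda\in(0,1)$ and $\beta>0$, there are
$\varphi_1,\dots,\varphi_M\in C^\infty(S^1,\R)$ with the following property.
For every $g\in C^2(S^1,\R)$ and almost every $\bt\in\R^M$, the function
$f_\bt=g+\sum_it_i\varphi_i$ satisfies $E(q)=O(e^{\beta q})$ as $q\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:density}, \ref{th:gap}
and~\ref{th:prev}]
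Choose $\beta>0$ with $e^{\beta/2}\gamma_0<\gamma$. Let $g\in C^r(S^1,\R)$, and
let $\bt$ belong to the set of full measure given by
Proposition~\ref{pp:gene}. Fix a constant $A_0$ that is valid in a
neighbourhood of $(\lambda,f_\bt)$. At $(\lambda,f_\bt)$, the left side of
\eqref{eq:cond} tends to $0$ as $q\to\infty$, so \eqref{eq:cond} holds for some
$q$. As $\gamma_0$ and $E(q)$ are continuous, it holds with the same $q$ for
all nearby pairs. By Corollaries~\ref{cor:density} and~\ref{cor:gap},
$(\lambda,f_\bt)\in\mathcal D^\circ$. This proves Theorem~\ref{th:prev}.

Since $\bt$ can be taken arbitrarily small, the open set
$\{f:(\lambda,f)\in\mathcal D^\circ\}$ is dense. This gives
Theorem~\ref{th:gap} and, with any admissible $\gamma$,
Theorem~\ref{th:density}.
\end{proof}

\section{Genericity of transversality}\label{sec:gene}

It remains to prove Proposition~\ref{pp:gene}. Put $\theta=\lambda/\ell$, and
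fix positive integers $k$ and then $n$ such that
\begin{equation}\label{eq:kn}
\lambda^{k-2}\ell^2<1,\qquad (kn)^{1/n}<e^\beta .
\end{equation}
Let $\sym=\{0,\dots,\ell-1\}$. For $x\in[0,1]$ and a word
$\ba=(a_j)_{j\ge1}\in\sym^\infty$, the points
\[
x_j(\ba)=\ell^{-j}(x+a_1+a_2\ell+\dots+a_j\ell^{j-1})\bmod1
\]
form a backward orbit of $x$ under $\tau$. As the prefix $(a_1,\dots,a_j)$
varies, $x_j(\ba)$ runs exactly once through $\tau^{-j}(x)$. The slope of the
corresponding unstable curve is
\[
V_f(x,\ba)=\frac1\ell\sum_{j\ge1}\theta^{j-1}f'(x_j(\ba)).
\]
It is linear in $f$. If $|x-\tilde x|\le\theta^p$ and the words
$\ba,\tilde\ba$ have the same prefix of length $p$, a termwise comparison gives
\begin{equation}\label{eq:cont}
|V_f(x,\ba)-V_f(\tilde x,\tilde\ba)|\le C\norm f_{C^2}\theta^p .
\end{equation}

Let $Z$ be the compact set of tuples $(x,\ba^0,\dots,\ba^{kn})$ in which the
$kn+1$ words have pairwise distinct prefixes of length $n$. We say that $f$ is
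\emph{separating} if there is no tuple in $Z$ with
\[
V_f(x,\ba^0)=\dots=V_f(x,\ba^{kn}).
\]
We show that almost every $f_\bt$ is separating, and then that this property
bounds $E(q)$.

Let $\varphi_1,\varphi_2,\dots$ be the sequence
$\cos2\pi x,\ \sin2\pi x,\ \cos4\pi x,\ \sin4\pi x,\dots$. For
$\sigma=(x,\bb^1,\dots,\bb^k)\in[0,1]\times(\sym^\infty)^k$ and $M\ge1$,
consider the affine map
\[
G_\sigma:\R^M\to\R^k,\qquad
G_\sigma(\bt)=\bigl(V_{f_\bt}(x,\bb^i)\bigr)_{1\le i\le k}.
\]
The matrix of its linear part is
$\bigl(V_{\varphi_j}(x,\bb^i)\bigr)_{i\le k,\,j\le M}$, which does not depend
on $g$.

\begin{lemma}\label{lm:rank}
There is an $M$ such that every tuple $(x,\ba^0,\dots,\ba^{kn})\in Z$ contains
$k$ words $\bb^1,\dots,\bb^k$ for which $G_{(x,\bb^1,\dots,\bb^k)}$ has rank
$k$.
\end{lemma}

\begin{proof}
A non-zero minor stays non-zero at nearby tuples, by \eqref{eq:cont}, and $Z$
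is compact. So it suffices to find $M$ for a single tuple.

The $kn+1$ points $x_n(\ba^i)\in\tau^{-n}(x)$ are distinct. At most one of them
is periodic, because $\tau^n$ is injective on periodic points. To each of the
others, say $z$, attach the least $d\in\{1,\dots,n\}$ with $\tau^dz=x$. By the
pigeonhole principle, $k$ of them have the same $d$. Call them
$z_i=x_n(\bb^i)$, $1\le i\le k$. No relation $z_{i'}=\tau^jz_i$ with $j\ge1$ is
possible. For $j<d$, the point $z_{i'}$ would reach $x$ at time $d-j$, contrary
to the minimality of $d$. For $j\ge d$, we would have
$z_{i'}=\tau^{j-d}x=\tau^jz_{i'}$, and $z_{i'}$ would be periodic.

It follows that the backward orbit $(x_j(\bb^i))_{j\ge1}$, which contains
$z_i$, contains no $z_{i'}$ with $i'\ne i$. Hence the atomic measures
\[
\nu_i=\frac1\ell\sum_{j\ge1}\theta^{j-1}\delta_{x_j(\bb^i)}
\qquad(1\le i\le k)
\]
are linearly independent. Note that
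$V_\varphi(x,\bb^i)=\int\varphi'\,d\nu_i$. Suppose that $c\in\R^k$ is
orthogonal to all the vectors $(V_{\varphi_j}(x,\bb^i))_{i\le k}$, $j\ge1$.
Then the Fourier coefficients of $\sum c_i\nu_i$ vanish at all non-zero
frequencies, so this measure is a multiple of Lebesgue measure. Being atomic,
it is zero, and $c=0$. Thus these vectors span $\R^k$, and so do finitely many
of them.
\end{proof}

We fix this $M$.

\begin{lemma}\label{lm:null}
For every $g\in C^2(S^1,\R)$, the function $f_\bt$ is separating for almost
every $\bt\in\R^M$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\R^k$ be the line of vectors with equal coordinates. For an
integer $J\ge1$, let $X_J$ be the set of $\sigma$ such that the linear part of
$G_\sigma$ has a $k\times k$ minor of modulus at least $1/J$, and let
\[
Y_J=\{\bt\in[-J,J]^M:\ G_\sigma(\bt)\in\Delta\text{ for some }\sigma\in X_J\}.
\]
By Lemma~\ref{lm:rank}, $f_\bt$ is separating unless $\bt\in\bigcup_JY_J$. We
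show that each $Y_J$ is null. The constants below may depend on $J$ and $g$,
but not on $p$ or $\sigma$.

Given $p\ge1$, cut $[0,1]\times(\sym^\infty)^k$ into at most
$2\theta^{-p}\ell^{kp}$ pieces, by confining $x$ to an interval of length at
most $\theta^p$ and prescribing the first $p$ letters of each word. In each
piece that meets $X_J$, select one $\sigma\in X_J$. If $\bt\in Y_J$, then by
\eqref{eq:cont} there is a selected $\sigma$ for which $G_\sigma(\bt)$ belongs
to
\[
\{v\in\R^k:\ |v|\le C,\ \operatorname{dist}(v,\Delta)\le C\theta^p\}.
\]
This set has volume $O(\theta^{(k-1)p})$. So does its preimage under $G_\sigma$
in $[-J,J]^M$, as one sees by integrating first in the $k$ variables that give
the large minor. The outer measure of $Y_J$ is therefore at most
\[
C\,\theta^{-p}\ell^{kp}\,\theta^{(k-1)p}=C(\lambda^{k-2}\ell^2)^p,
\]
which tends to $0$ as $p\to\infty$ by \eqref{eq:kn}.
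\end{proof}

\begin{lemma}\label{lm:count}
If $f$ is separating, then $E(q)\le Cq\,(kn)^{q/n}$ for all $q\ge1$.
\end{lemma}

\begin{proof}
The derivative of $T$ acts on slopes through the $\ell$-to-one map
\[
F(x,v)=\bigl(\tau x,\ \theta v+f'(x)/\ell\bigr),\qquad
F^q(x,v)=\bigl(\tau^qx,\ \theta^q(v+S_q'(x))\bigr).
\]
Let $R=1+\norm{f'}_\infty/(\ell-\lambda)$ and $U=S^1\times[-R,R]$, so that
$F(U)\subset U$.

We claim that $F^n$ is at most $kn$-to-one on $F^p(U)$ when $p$ is large.
Suppose that $kn+1$ points of $F^p(U)$ have the same image $(x,v)$ under $F^n$.
We can write them as $F^p(x_{n+p}(\ba^i),v_i)$ with $|v_i|\le R$, for
$0\le i\le kn$. Their first coordinates $x_n(\ba^i)$ are distinct, because
$F^n$ is injective on vertical lines. So $(x,\ba^0,\dots,\ba^{kn})\in Z$.
Moreover, for each $i$,
\[
v=\theta^{n+p}v_i+\frac1\ell\sum_{j=1}^{n+p}\theta^{j-1}f'(x_j(\ba^i)),
\]
whence $|V_f(x,\ba^i)-v|\le2R\theta^{n+p}$. But the continuous function
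$\max_i|V_f(x,\ba^i)-V_f(x,\ba^0)|$ does not vanish on the compact set $Z$, so
it has a positive lower bound there. This is a contradiction for large $p$.

Fix such a $p$. The set $F^p(U)$ is forward invariant, so the claim applies to
each block of $n$ iterates after the first $p$ iterates. Consequently $F^q$ is
at most $N$-to-one on $U$, where
\[
N=\ell^{p+n}(kn)^{q/n}.
\]

Now fix $x\in S^1$ and $c\in\R$. If $a\in\Gamma_q$ and
$S_q'(x+a)\in[c,c+1]$, then the point $(x+a,\ c-S_q'(x+a))$ lies in $U$, and
$F^q$ sends it to $(\tau^qx,\theta^qc)$. So there are at most $N$ such $a$. For
each integer $j\ge1$, at most $2N$ elements $a\in\Gamma_q$ therefore satisfy
\[
j-1\le|S_q'(x)-S_q'(x+a)|<j,
\]
and each contributes at most $2/j$ to the sum defining $E(q)$. No more than
$\ell^q$ values of $j$ occur. Hence
\[
E(q)\le4N\sum_{j=1}^{\ell^q}\frac1j\le4N(1+q\log\ell).\qedhere
\]
\end{proof}

Lemmas~\ref{lm:null} and~\ref{lm:count}, with the second inequality in
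\eqref{eq:kn}, prove Proposition~\ref{pp:gene}.

\begin{thebibliography}{99}

\bibitem{AGT} A. Avila, S. Gou\"ezel and M. Tsujii, \emph{Smoothness of
solenoidal attractors}, Discrete Contin. Dyn. Syst. \textbf{15} (2006),
21--35.

\bibitem{BB} C. Bocker and R. Bortolotti, \emph{Regularity of the density of
SRB measures for solenoidal attractors}, arXiv:1905.08344.

\bibitem{BE} O. Butterley and P. Eslami, \emph{Exponential mixing for skew
products with discontinuities}, Trans. Amer. Math. Soc. \textbf{369} (2017),
783--803.

\bibitem{D} D. Dolgopyat, \emph{On decay of correlations in Anosov flows},
Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem{F} F. Faure, \emph{Semiclassical origin of the spectral gap for
transfer operators of a partially expanding map}, Nonlinearity \textbf{24}
(2011), 1473--1498.

\bibitem{GPU} D. Galli, E. Passaglia and A. Ulliana, \emph{Geometric properties
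of higher dimensional solenoidal attractors}, arXiv:2607.27089.

\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application
aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993),
627--634.

\bibitem{LR} G. Leclerc and H. Ren, \emph{Fourier decay of SRB measures for
skew products}, arXiv:2609.17743.

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, \emph{Embedology},
J. Stat. Phys. \textbf{65} (1991), 579--616.

\bibitem{T} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity
\textbf{14} (2001), 1011--1027.

\end{thebibliography}

\end{document}
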